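\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HSCC}{\textsc{$\cH$-SCC Deletion}}
\newcommand{\Br}{\mathsf{Branch}}
\newcommand{\Jn}{\mathsf{Join}}
\newcommand{\Sp}{\mathsf{Split}}
\newcommand{\pl}[1]{\langle #1\rangle}

\title{A Faster Algorithm and a Dichotomy for\\ Deletion to $\cH$-free Strong Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\HSCC{} generalizes \textsc{Directed Feedback Vertex Set} (DFVS). It asks for at most $k$ vertices of a digraph whose removal leaves no member of a fixed finite family $\cH$ inside a strong component. Neogi, Ramanujan, Saurabh and Sharma [MFCS 2020] solved it in time $2^{O(k^3\log k)}n^{O(1)}$ when all members of $\cH$ are rooted, and asked which families make it fixed-parameter tractable.

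We give a $2^{O(k\log k)}n^{O(1)}$ algorithm that only needs each weak component of each member to be rooted. This matches the best bound known for DFVS. It also lowers the parameter dependence of \textsc{Subset DFVS} from $2^{O(k^2\log k)}$ to $2^{O(k\log k)}$. We then answer the question for all families of weakly connected digraphs: either $\cH$ or its reverse is equivalent to a finite family of rooted digraphs, or the problem is W[1]-hard. In particular, it is W[1]-hard for a single oriented path on four vertices.
\end{abstract}

\section{Introduction}

\textsc{Directed Feedback Vertex Set} (DFVS) asks whether a digraph on $n$ vertices can be made acyclic by deleting at most $k$ vertices. Chen et al.~\cite{CLLOR} showed that it is fixed-parameter tractable (FPT) by solving it in time $2^{O(k\log k)}n^{O(1)}$. To our knowledge, no algorithm with dependence $2^{o(k\log k)}$ is known for general digraphs; see~\cite{LSX} for planar ones.

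Several generalizations of DFVS are also FPT, with slower algorithms. In \textsc{Subset DFVS}, only the cycles through a prescribed set of arcs have to be hit. Chitnis et al.~\cite{CCHM} solved it in time $2^{O(k^3)}n^{O(1)}$ by shadow removal, and Chu et al.~\cite{Chu} recently reached $2^{O(k^2\log k)}n^{O(1)}$. In \textsc{Symmetric Directed Multiway Cut}, each strong component may keep at most one vertex from a given set of (deletable) terminals. Eiben et al.~\cite{ERW} solved it in time $2^{O(k^3)}n^{O(1)}$. The more general \textsc{Symmetric Directed Multicut} is W[1]-hard, as shown by Osipov et al.~\cite{OPW}. G\"oke et al.~\cite{GMM} studied deletion to strong components of bounded size or of out-degree one. Neogi et al.~\cite{NRSS} unified these last two problems as follows, for a fixed finite family $\cH$ of digraphs.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\HSCC\\[2pt]
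\textsf{Input:} A digraph $D$ and an integer $k$.\qquad \textsf{Parameter:} $k$.\\
\textsf{Problem:} Can at most $k$ vertices be deleted from $D$ so that no member of $\cH$ is a (not necessarily induced) subgraph of a strong component?
\end{minipage}}
\end{center}

We write $h$ for the largest number of vertices in a member of $\cH$, and suppress multiplicative factors that depend only on $\cH$. A digraph is \emph{rooted} if one of its vertices reaches all the others. The main theorem of~\cite{NRSS} solves \HSCC{} in time $2^{O(k^3\log k)}n^{O(h)}$ when every member of $\cH$ is rooted. Our first result is faster and needs a weaker hypothesis.

\begin{theorem}\label{thm:alg}
If every member of $\cH$ is rooted, then \HSCC{} can be solved in time $(k+h)^{O(k)}n^{O(h)}$. If every weak component of every member is rooted, then it can be solved in time $2^{O(k\log k)}n^{O(h)}$, where the constant in the first exponent depends on $\cH$.
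\end{theorem}

The algorithm does not need \emph{all} copies of a digraph to be forbidden, so it also covers the subset problems above.

\begin{theorem}\label{thm:apps}
\begin{enumerate}
\item \textsc{Subset DFVS} and \textsc{Symmetric Directed Multiway Cut} can be solved in time $2^{O(k\log k)}n^{O(1)}$.
\item Deletion to strong components of out-degree at most $d$, or of size at most $d$, can be solved in time $(k+d)^{O(k)}n^{O(1)}$.
\item If some member of $\cH$ is a directed path, then \HSCC{} can be solved in time $(k+h)^{O(k)}n^{O(h^2)}$.
\end{enumerate}
\end{theorem}

Part~1 improves on~\cite{Chu,ERW}. Parts~2 and~3 contain the other four theorems of~\cite{NRSS}, and improve the $2^{O(k^3\log k)}$ bounds given there for out-degree $d$ and for paths.

Neogi et al.\ asked for a characterization of the finite families for which \HSCC{} is FPT. We know of no earlier W[1]-hardness result for a fixed finite family. We settle the question for families of (weakly) connected digraphs. Call two families \emph{equivalent} if the same strongly connected digraphs avoid them; equivalent families define the same problem. The \emph{reverse} of a digraph or a family is obtained by reversing all arcs. Reversal does not change the complexity of the problem.

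\begin{theorem}\label{thm:dich}
Let $\cH$ be a finite family of connected digraphs. If $\cH$ or its reverse is equivalent to a finite family of rooted digraphs, then \HSCC{} can be solved in time $2^{O(k\log k)}n^{O(h^2)}$. Otherwise it is W[1]-hard. Given $\cH$, one can decide which case applies.
\end{theorem}

For example, for every fixed $d\ge2$ it is W[1]-hard to bound both the in-degrees and the out-degrees inside strong components by $d$, although bounding either alone is FPT.

For one forbidden digraph the criterion is explicit, and extends to many disconnected digraphs. A \emph{fork} consists of two non-trivial directed paths that share only their first vertex, possibly with a third, otherwise disjoint, directed path ending in that vertex. The reverse of a fork is also called a fork.

\begin{theorem}\label{thm:single}
Let $\cH=\{H\}$, where $H$ is connected or has no fork among its weak components. If all weak components of $H$ are rooted, or all weak components of its reverse are rooted, then \HSCC{} can be solved in time $2^{O(k\log k)}n^{O(h)}$. Otherwise it is W[1]-hard.
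\end{theorem}

Thus the problem is W[1]-hard for the path $a\to b\leftarrow c\to d$. Finally, apart from families that give a plain hitting set problem, the bound $2^{O(k\log k)}$ cannot be improved without improving it for DFVS.

\begin{proposition}\label{prop:dfvs}
If every member of $\cH$ has a strong component that contains a member of $\cH$, then \HSCC{} can be solved in time $h^kn^{O(h)}$. Otherwise, DFVS reduces to it in polynomial time with the same value of $k$.
\end{proposition}

We next describe the ideas behind the proofs.

\smallskip\noindent\textbf{The algorithm.}
As in~\cite{CLLOR,NRSS}, iterative compression gives a solution $W$ of size $k+1$. We guess how the unknown solution $X$ distributes $W$ among strong components, and consider a class $S_1$ that reaches no other class. We use the following observation from~\cite{NRSS}. If the root of a forbidden subgraph remains reachable from $S_1$, then $X$ separates one of its vertices from $W$, so one can branch on important separators.

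The new step is to treat all roots at once as potential sinks. If this raises the minimum cut from $S_1$, then a single root does so, and we branch on that root. (Closest cuts are used in this way for \textsc{Digraph Pair Cut} in~\cite{KW}.) If it does not, we take the furthest minimum cut that keeps all roots unreachable. Either this cut can be deleted outright, or one of its at most $k$ vertices remains reachable, and guessing that vertex makes progress. One measure of size $O(k)$ controls the whole search. For disconnected members we also keep a short representative list of the components that are known to survive.

\smallskip\noindent\textbf{The lower bound.}
We encode values as cut positions on long paths, as in~\cite{PW}. The paths run between three strong components, and a cyclic chain of inequalities synchronizes the positions. A similar three-way synchronization appears in the reduction of~\cite{OPW}. We have no cut requests, so all constraints are built from two gadgets. One is forbidden only if it is entered in two places, and the other only if it is left in two places.

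\smallskip\noindent\textbf{The dichotomy.}
An ear decomposition shows that a connected family either supplies the first gadget or is equivalent to a rooted family. Applying this to the reverse family gives the second gadget.

\smallskip\noindent\textbf{Further remarks.}
All algorithms are deterministic and avoid shadow removal. We do not obtain a classification of all families with disconnected members; see Section~\ref{sec:concl}.

\section{Preliminaries}

Digraphs are finite and have no loops or parallel arcs, and members of $\cH$ are non-empty. Containment always means containment as a subgraph. A digraph is \emph{$\cH$-free} if it contains no member of $\cH$. Paths and walks are directed and may consist of one vertex. We write $N^+(v)$ for the set of out-neighbours of $v$.

For $P,Q\subseteq V(D)$, a \emph{$P$-$Q$ cut} is a vertex set that meets every path from $P$ to $Q$. It may intersect $P\cup Q$. The minimum size of such a cut is $\lambda(P,Q)$. Let $R(P,X)$ be the set of vertices reachable from $P\setminus X$ in $D-X$. A $P$-$Q$ cut $C$ is \emph{important} if it is inclusion-minimal and no $P$-$Q$ cut $C'$ has $|C'|\le|C|$ and $R(P,C')\supsetneq R(P,C)$.

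If we add a source with arcs to $P$ and a sink with arcs from $Q$, these cuts become the usual vertex separators. So the following standard facts apply.

\begin{lemma}[\cite{Marx,CLLOR,CHM}, see {\cite[Chapter~8]{book}}]\label{lem:cuts}
\begin{enumerate}
\item One can compute in polynomial time minimum $P$-$Q$ cuts $C_{\min}$ (the \emph{closest}) and $C_{\max}$ (the \emph{furthest}) such that $R(P,C_{\min})\subseteq R(P,C)\subseteq R(P,C_{\max})$ for every minimum $P$-$Q$ cut $C$.
\item For every $P$-$Q$ cut $C_0$ there is an important $P$-$Q$ cut $C$ with $|C|\le|C_0|$ and $R(P,C_0)\subseteq R(P,C)$.
\item There are at most $4^j$ important $P$-$Q$ cuts of size at most $j$, and they can be listed in time $4^jn^{O(1)}$.
\end{enumerate}
\end{lemma}

Let $\partial(P,X)$ be the set of vertices of $X$ that lie in $P$ or have an in-neighbour in $R(P,X)$. On a path starting in $P$, the first vertex of $X$ belongs to $\partial(P,X)$. Hence $R(P,\partial(P,X))=R(P,X)$, and $\partial(P,X)$ is a $P$-$Q$ cut whenever $X$ is. We use the usual pushing argument in the following form.

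\begin{lemma}\label{lem:push}
Let $C$ be a $P$-$Q$ cut, let $X$ satisfy $R(P,X)\subseteq R(P,C)$, and put $X'=X\setminus(\partial(P,X)\cup C)$. Then every walk in $D-C-X'$ that ends in $Q$ avoids $X$.
\end{lemma}
\begin{proof}
The walk avoids $R(P,C)$, because no vertex of that set reaches $Q$ in $D-C$. Each vertex of $\partial(P,X)$ lies in $P$ or has an in-neighbour in $R(P,C)$, so it lies in $R(P,C)\cup C$. Thus the walk avoids $\partial(P,X)\cup C\cup X'\supseteq X$.
\end{proof}

\begin{lemma}[Skew Bollob\'as inequality~\cite{Frankl}]\label{lem:boll}
Let $F_1,\dots,F_m,B_1,\dots,B_m$ be sets of size at most $h$ such that $F_i\cap B_i=\emptyset$ for all $i$ and $F_i\cap B_j\ne\emptyset$ for all $i<j$. Then $m\le\binom{2h}{h}$.
\end{lemma}

\section{The FPT algorithm for families with rooted components}

We derive Theorems~\ref{thm:alg} and~\ref{thm:apps} from one statement about a more general problem.

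\begin{definition}
A \emph{piece} of a digraph $D$ is a set $F$ of at most $h$ vertices with a \emph{root} that reaches all of $F$ in $D[F]$. An \emph{obstruction system} consists of a collection of pieces, each with one of $\kappa$ colours, and a family of non-empty \emph{forbidden} multisets of colours. The same vertex set may occur with several colours. An \emph{obstruction} is a collection of pairwise disjoint pieces whose multiset of colours is forbidden. We require every obstruction to cover at most $h$ vertices.

The system is \emph{simple} if each piece alone is an obstruction. A vertex set is \emph{clean} if the pieces contained in it include no obstruction. A set $X$ is a \emph{solution} for $D$ if every strong component of $D-X$ is clean.
\end{definition}

\begin{lemma}\label{lem:main}
One can find a solution of size at most $k$, or decide that there is none, within the following time bounds.
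\begin{enumerate}
\item For simple systems, $(k+h)^{O(k)}n^{O(1)}t$. Here $t$ bounds the time needed to find a piece with a given root inside a given vertex set, or to report that there is none.
\item For constant $\kappa$ and $h$ and explicitly listed pieces, $2^{O(k\log k)}n^{O(h)}$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to partitioned compression instances}

Subsets of clean sets are clean, so iterative compression~\cite{RSV} applies. At the cost of a factor $n$, we may assume that the input digraph $D_0$ comes with a solution of size at most $k+1$. Our recursion works with the following objects.

\begin{definition}
An \emph{instance} is a tuple $\cI=(D,k,(S_1,\dots,S_q),A,T,\cZ)$ in which
\begin{itemize}
\item $D$ is an induced subgraph of $D_0$;
\item $S_1,\dots,S_q$ are disjoint, possibly empty, sets whose union $W$ is a solution for $D$;
\item $S_1\subseteq A\subseteq V(D)$ and $W\setminus S_1\subseteq T\subseteq V(D)$;
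\item $\cZ$ is a list of pieces of $D_0$.
\end{itemize}
It is \emph{fresh} if $A=S_1$, $T=W\setminus S_1$ and $\cZ$ is empty. (For $q=0$ we take $A=T=\emptyset$.) The instance $\cI-C$ is obtained by removing $C$ from $D$, $A$, $T$ and all $S_i$, and lowering $k$ by $|C|$. The list $\cZ$ is not changed.
\end{definition}

Write $[P,Q]_X$ for the set of vertices that lie on walks from $P$ to $Q$ in $D-X$.

\begin{definition}
A set $X\subseteq V(D)$ of size at most $k$ is \emph{compatible} with $\cI$ if
\begin{enumerate}
\item[(C1)] $D-X$ has no $A$-$T$ path, and no $S_i$-$S_j$ path with $2\le i<j$;
\item[(C2)] $\cZ$ and the pieces contained in $[A,W]_X$ together include no obstruction;
\item[(C3)] $[S_i,S_i]_X$ is clean for every $i\ge2$.
\end{enumerate}
\end{definition}

All three conditions concern only walks that end in $W\cup T$. They remain true if some of these walks are destroyed.

Suppose that $X$ is a solution for $D_0$ of size at most $k$, and let $W$ be the given solution. Partition $W\setminus X$ according to the strong components of $D_0-X$. Order the classes so that none reaches a later one in $D_0-X$, and append $W\cap X$ as a last class if it is non-empty. Each $[S_i,S_i]_X$ is empty or a strong component, and $[S_1,W]_X=[S_1,S_1]_X$. So $X$ is compatible with the resulting fresh instance.

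We try all of the at most $(k+1)^{k+1}$ ordered partitions of $W$. It remains to find a solution of size at most $k$ whenever a given fresh instance has a compatible set.

\subsection{Setting up the machinery}

A piece $F$ is \emph{live} if it lies in $D$ and each of its vertices reaches $W$ in $D$. It is \emph{new} if some set of at most $h$ vertices of $D_0$ avoids $F$ and meets every piece in $\cZ$ that has the colour of $F$. If $\cZ$ is empty, all pieces are new. We only ever append new pieces to $\cZ$. Put $\gamma=0$ for simple systems and $\gamma=\kappa\binom{2h}{h}$ otherwise.

\begin{lemma}\label{lem:list}
Suppose that $\cZ$ includes no obstruction. Then $|\cZ|\le\gamma$, and every vertex set that contains no new piece is clean.
\end{lemma}
\begin{proof}
For a simple system, $\cZ$ must be empty. In general, apply Lemma~\ref{lem:boll} to the listed pieces of one colour and the sets that showed them to be new. This gives the bound.

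Now consider an obstruction with no new piece. Let $F$ be one of its pieces and let $B$ be the union of the others. Then $|B|\le h$ and $B\cap F=\emptyset$, so some piece in $\cZ$ with the colour of $F$ avoids $B$. Exchanging $F$ for this piece gives another obstruction. After doing this for each original piece in turn, we have an obstruction in $\cZ$, a contradiction.
\end{proof}

We \emph{discard} an instance if $\lambda(A,T)>k$ or $\cZ$ includes an obstruction. Such an instance has no compatible set. The \emph{measure} of an instance is
\[
\mu(\cI)=2k-\lambda(A,T)+(\gamma+1)q-|\cZ|,
\]
which is non-negative unless $\cI$ is discarded. Deleting a set $C$ lowers $\lambda(A,T)$ by at most $|C|$, so $\mu(\cI-C)\le\mu(\cI)-|C|$.

Let $U$ be the set of roots of pieces that are both live and new. For $u\in U$, fix such a piece $F$ with root $u$. Let $\Br(\cI,u)$ consist of
\begin{itemize}
\item the instance $\cI-C$, for each $v\in F$ and each important $\{v\}$-$(W\cup T)$ cut $C$ with $|C|\le k$;
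\item the instance obtained by appending $F$ to $\cZ$.
\end{itemize}
These cuts are non-empty because $F$ is live. So all these instances have smaller measure than $\cI$.

\begin{lemma}\label{lem:branch}
If $X$ is compatible with $\cI$ and $u\in U\cap R(A,X)$, then some instance in $\Br(\cI,u)$ has a compatible set.
\end{lemma}
\begin{proof}
Suppose first that $X$ is a $\{v\}$-$(W\cup T)$ cut for some $v\in F$. By Lemma~\ref{lem:cuts}, there is an important such cut $C$ with $|C|\le|\partial(\{v\},X)|$ and $R(\{v\},X)\subseteq R(\{v\},C)$. The set $X'=X\setminus(\partial(\{v\},X)\cup C)$ has size at most $k-|C|$. By Lemma~\ref{lem:push}, every walk in $D-C-X'$ that ends in $W\cup T$ is a walk in $D-X$. Hence $X'$ is compatible with $\cI-C$.

Otherwise, $F$ avoids $X$ and each vertex of $F$ reaches $W\cup T$ in $D-X$. The root of $F$ lies in $R(A,X)$, so $F\subseteq R(A,X)$. By (C1), no vertex of $F$ reaches $T$. Therefore $F\subseteq[A,W]_X$, and $X$ stays compatible when $F$ is appended to $\cZ$.
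\end{proof}

\subsection{Solving the instances}

Consider an instance $\cI$ that is not discarded. If $q=0$, then all strong components of $D$ are clean. We output the vertices deleted so far, which form a solution for $D_0$ within the original budget.

Let $q\ge1$ and $\lambda=\lambda(A,T)$. In each of two cases we list the children of $\cI$. We show that if some set $X$ is compatible with $\cI$, then some child has a compatible set.

\medskip\noindent\textbf{Case 1: [$\lambda(A,T\cup U)>\lambda$].}
Let $C$ be the closest minimum $A$-$T$ cut. It is not an $A$-$(T\cup U)$ cut, so there is a vertex $u\in U\cap R(A,C)$. The children are the instances in $\Br(\cI,u)$ and the instance obtained by adding $u$ to $T$.

\emph{Correctness.} If $u\in R(A,X)$, we apply Lemma~\ref{lem:branch}. Otherwise $X$ stays compatible when $u$ is added to $T$.

\emph{Measure drop.} Every minimum $A$-$T$ cut leaves $u$ reachable from $A$. Hence $\lambda(A,T\cup\{u\})>\lambda$, and all children have smaller measure.

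\medskip\noindent\textbf{Case 2: [$\lambda(A,T\cup U)=\lambda$].}
Let $C$ be the furthest minimum $A$-$(T\cup U)$ cut, so that $|C|=\lambda\le k$. The children are
\begin{enumerate}
\item[(a)] the fresh instance with digraph $D-C$, budget $k-|C|$ and classes $S_2\setminus C,\dots,S_q\setminus C$;
\item[(b)] for each $c\in C\cap U$, the instances in $\Br(\cI,c)$;
\item[(c)] for each $c\in C\setminus(T\cup U)$, the instance obtained by adding $N^+(c)$ to $A$.
\end{enumerate}

We first check that (a) is an instance. Let $K$ be a strong component of $D-C-(W\setminus S_1)$. If $K$ avoids $S_1$, then it lies in a strong component of $D-W$ and is clean. Otherwise $K\subseteq R(A,C)$, so $K$ avoids $U$. All pieces inside $K$ are live, so none of them is new. By Lemma~\ref{lem:list}, $K$ is clean.

\emph{Correctness.} Suppose that some $c\in C$ lies in $R(A,X)$. Then $c\notin T$ by (C1). If $c\in U$, we apply Lemma~\ref{lem:branch}. If $c\notin U$, then $R(A\cup N^+(c),X)=R(A,X)$, so $X$ is compatible with the child (c) for this vertex.

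Suppose next that $C$ avoids $R(A,X)$. Then $R(A,X)\subseteq R(A,C)$. Since $\partial(A,X)$ is an $A$-$T$ cut, it has at least $\lambda=|C|$ vertices. So $X'=X\setminus(\partial(A,X)\cup C)$ has size at most $k-|C|$. By Lemma~\ref{lem:push}, every walk in $D-C-X'$ that ends in $W\setminus S_1\subseteq T$ is a walk in $D-X$. This gives (C1) and (C3) for $X'$ in the child (a). It also gives (C2), because $[S_2,W\setminus S_1]_X=[S_2,S_2]_X$ is clean. (If $q=1$, there is nothing to check.)

\emph{Measure drop.} The child (a) has measure at most $\mu(\cI)-\lambda-(\gamma+1)+|\cZ|\le\mu(\cI)-1$. The children (b) also have smaller measure. For a child (c), we claim that
\begin{equation}\label{eq:grow}
\lambda(A\cup N^+(c),\,T\cup U)>\lambda .
\end{equation}
Suppose that $C'$ is a cut of size at most $\lambda$ between these sets. Then $C'$ is a minimum $A$-$(T\cup U)$ cut. By Menger's theorem there are $\lambda$ disjoint $A$-$(T\cup U)$ paths, and each has exactly one vertex in $C$ and exactly one in $C'$. The path through $c$ does not end in $c$. Its part after $c$ starts in $N^+(c)$, so that part contains the vertex of $C'$. Hence $c\in R(A,C')\subseteq R(A,C)$, which contradicts $c\in C$.

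The set $U$ does not depend on $A$, and enlarging $A$ cannot lower $\lambda(A,T)$. By~\eqref{eq:grow}, a child (c) therefore has smaller measure, or it has the same measure and falls under Case~1.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It remains to bound the running time. Let $k$ denote the initial budget. Let $f(m)$ be the largest number of undiscarded nodes in the search tree of an instance of measure at most $m$, with $f(m)=0$ for $m<0$. A node in Case~1 has a subtree with at most
\[
g(m)=1+2f(m-1)+h\sum_{j\ge1}4^jf(m-j)
\]
such nodes. In Case~2, each $c\in C$ accounts for at most $g(m)$ nodes. So do the node itself and its child (a) together. Hence $f(m)\le(k+1)g(m)$.

Put $b=11(k+1)h$. If $f(m')\le b^{m'+1}$ for all $m'<m$, then $g(m)\le1+2b^m+8hb^m\le11hb^m$. By induction, $f(m)\le b^{m+1}$.

The initial measure is at most $2k+(\gamma+1)(k+1)$. Over all compression steps and ordered partitions, we therefore visit $n(k+h)^{O((\gamma+1)k)}$ undiscarded nodes. At each of them we compute $U$, minimum cuts and important cuts. For simple systems, $\cZ$ is empty, and $U$ is found by $n$ searches for a piece among the vertices that reach $W$. For listed pieces, newness can be tested by brute force in time $n^{O(h)}$.
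\end{proof}

\subsection{Proof of Theorems~\ref{thm:alg} and~\ref{thm:apps} and Proposition~\ref{prop:dfvs}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If all members are rooted, the vertex sets of their copies form a simple system with $t=n^{O(h)}$. In general, the pieces are the vertex sets of copies of weak components of members, coloured by the isomorphism type of the component. Each member forbids the multiset of the types of its components. In both cases a set is clean exactly when it induces an $\cH$-free digraph, and Lemma~\ref{lem:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
An arc $(u,v)$ lies on a cycle exactly when $u$ and $v$ share a strong component. So \textsc{Subset DFVS} is the simple system with a piece $\{u,v\}$, rooted at $u$, for each prescribed arc $(u,v)$. For \textsc{Symmetric Directed Multiway Cut}, each terminal is a piece, there is one colour, and any two distinct pieces form an obstruction.

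For part~2 we use simple systems. A piece is a vertex with $d+1$ of its out-neighbours, or a rooted set of $d+1$ vertices, respectively. Such pieces can be found in polynomial time.

For part~3, consider a strongly connected digraph that avoids the path in $\cH$. All its paths have fewer than $h$ vertices. So any copy of a member of $\cH$, together with paths from one of its vertices to the others, is rooted and has at most $h^2$ vertices. Hence $\cH$ is equivalent to the family of rooted digraphs on at most $h^2$ vertices that contain a member of $\cH$. Now apply Theorem~\ref{thm:alg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dfvs}]
In the first case, $\cH$ is equivalent to the family of the strong components named in the statement. Any copy of one of these lies in a strong component of the input. So we must hit all copies, and we can branch on their vertices.

Otherwise, choose $H\in\cH$ whose strong components are all $\cH$-free. Given an instance $(D,k)$ of DFVS, replace each vertex $v$ by vertices $v^-,v^+$ and a copy $H_v$ of $H$. Add all arcs from $v^-$ to $H_v$ and from $H_v$ to $v^+$. Replace each arc $(u,v)$ by $(u^+,v^-)$.

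If $D-X$ is acyclic, delete $v^-$ for each $v\in X$. The remaining strong components are single vertices or strong components of copies of $H$, so they are $\cH$-free. Conversely, given a solution in the new digraph, let $X$ consist of those $v$ for which it meets $\{v^-,v^+\}\cup V(H_v)$. A cycle in $D-X$ would leave a copy of $H$ inside a strong component.
\end{proof}

\section{The W[1]-hardness reduction}

\subsection{Gadgets, joins and splits}

A \emph{gadget} is a digraph $G$ with two lists of vertices, its \emph{entries} and \emph{exits}, such that every vertex is reachable from an entry and reaches an exit. A vertex may be listed several times, and each occurrence counts separately. Disjoint unions of gadgets, including the empty union, are gadgets.

We obtain $G^*$ from $G$ by adding \emph{legs}, which are paths on $h$ new vertices. Each entry gets an \emph{in-leg} leading into it, and each exit gets an \emph{out-leg} leading out of it. For a set $I$ of entries, let $G^*[I]$ be the subgraph induced by all vertices reachable from the in-legs of $I$. It is again of the form $G_0^*$, for a gadget $G_0$ with entries $I$. For one entry $e$, the digraph $G^*[e]$ is rooted.

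Let $Y^+$ be $G^*$ for a single vertex with one entry and two exits, and let $Y^-$ be its reverse. The connected subgraphs of $Y^+$ and $Y^-$ are directed paths and forks.

\begin{definition}
A \emph{join} for $\cH$ consists of a gadget $\Gamma$, called the \emph{context}, a gadget $G$, and a partition of the entries of $G$ into non-empty sets $I_1,I_2$, such that
\begin{enumerate}
\item[(J1)] the disjoint union of $\Gamma^*$ and $G^*$ contains a member of $\cH$;
\item[(J2)] the disjoint union of $\Gamma^*$ with any number of copies of $Y^+$, $Y^-$, $G^*[I_1]$ and $G^*[I_2]$ is $\cH$-free.
\end{enumerate}
We call $G^*[I_1]$ and $G^*[I_2]$ the \emph{halves}. A \emph{split} for $\cH$ is the reverse of a join for the reverse of $\cH$. Thus its exits are divided into two groups, and a half consists of the vertices that reach the out-legs of one group.
\end{definition}

\begin{lemma}\label{lem:hard}
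If a finite family $\cH$ has a join and a split, then \HSCC{} is W[1]-hard.
\end{lemma}

An \emph{assembly} consists of a digraph called the \emph{skeleton} and disjoint digraphs of the form $G^*$ \emph{attached} to it. The first vertex of each in-leg receives one arc from the skeleton, and the last vertex of each out-leg sends one arc to it. We require that, in the assembly, each skeleton vertex has positive in-degree, positive out-degree and total degree at most three. Ignoring directions, the skeleton vertices of degree three must be pairwise at distance more than $h$, and all cycles of the skeleton must have more than $h$ vertices.

\begin{observation}\label{obs:local}
Let $Q$ be a connected subgraph of an assembly with at most $h$ vertices. If $Q$ meets an attached gadget $G$, then $Q\subseteq G^*$. Otherwise $Q$ is isomorphic to a subgraph of $Y^+$ or $Y^-$.
\end{observation}
\begin{proof}
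In the first case, $Q$ is too small to extend beyond a leg. In the second, $Q$ is an oriented tree. All but at most one of its vertices have in-degree and out-degree one in the assembly, and an exceptional vertex has degrees one and two.
\end{proof}

\subsection{The construction}

We reduce from the following problem. There are $m$ variables with domain $[L]=\{1,\dots,L\}$, and constraints $y=f(x)$, where $x,y$ are variables and $f\colon[L]\to[L]$ is given by a table. The task is to satisfy all constraints, and the parameter is $m$.

This problem is W[1]-hard by a reduction from \textsc{Multicoloured Clique}~\cite[Chapter~13]{book}. Take one variable for each colour class and one for each pair of classes. The values of the latter list the edges between the two classes, with repetitions if needed. The constraints send an edge to its ends.

Fix a join with gadgets $\Gamma,G$ and a split with gadgets $\widetilde\Gamma,\widetilde G$. We build an assembly $D$. All cycles and subpaths below are made long enough for the spacing requirements to hold. Polynomial length suffices.

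\smallskip\noindent\textbf{Hubs and tracks.}
The skeleton has three disjoint directed cycles, called \emph{hubs} 1, 2 and 3. Each variable $x$ has two \emph{literals}, $x$ and $\bar x$. Each literal $z$ has two \emph{tracks}, which are paths on new vertices. The track $\alpha_z$ leads from hub~2 to hub~1, and the track $\beta_z$ leads from hub~3 to hub~2. We call these the \emph{upper} and \emph{lower} hub of the track. The budget is $k=4m$, the number of tracks.

Each track $\tau$ is a concatenation of $L$ \emph{blocks}. Block $a$ consists of a front subpath, a vertex $g_a$ and a back subpath, in this order. Legs are attached at the following \emph{places}:
\begin{itemize}
\item $\pl{\tau\ge a}$ is the back of block $a-1$ if $a>1$, and the upper hub if $a=1$;
\item $\pl{\tau\le a}$ is the front of block $a+1$ if $a<L$, and the lower hub if $a=L$;
\item each hub is also a place.
\end{itemize}

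\smallskip\noindent\textbf{Contexts and guards.}
We attach one copy of $\Gamma^*$ to hub~2, another to hub~3, and a copy of $\widetilde\Gamma^*$ to hub~1. Each track gets a \emph{guard}, which is a copy of the disjoint union of $\Gamma^*$ and $G^*$. Its in-legs are attached to the back of block $L$, and its out-legs to the front of block~1.

\smallskip\noindent\textbf{Clauses.}
Let $\Jn(p,p';r)$ be a new copy of $G^*$ with the in-legs of $I_1$ attached at place $p$, those of $I_2$ at $p'$, and all out-legs at $r$. Let $\Sp(p;r,r')$ be a new copy of $\widetilde G^*$ with all in-legs attached at $p$, and its two groups of out-legs attached at $r$ and $r'$. We add the following \emph{clauses}, where $a,b\in[L]$.
\begin{enumerate}
\item For each literal $z$ and $a>1$: \ $\Jn(\pl{\alpha_z\ge a},\pl{\alpha_z\ge a};\pl{\beta_z\le a-1})$.
\item For each variable $x$ and $a+b=L+2$: \ $\Jn(\pl{\beta_x\ge a},\pl{\beta_{\bar x}\ge b};\text{hub }3)$.
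\item For each variable $x$ and $a+b=L$: \ $\Sp(\text{hub }1;\pl{\alpha_x\le a},\pl{\alpha_{\bar x}\le b})$.
\item For each constraint $y=f(x)$ and each $a$:
\begin{align*}
&\Jn(\pl{\alpha_x\ge a},\pl{\alpha_y\ge f(a)+1};\pl{\beta_x\le a})&&\text{if }f(a)<L,\\
&\Jn(\pl{\alpha_x\ge a},\pl{\alpha_{\bar y}\ge L+2-f(a)};\pl{\beta_x\le a})&&\text{if }f(a)>1.
\end{align*}
\end{enumerate}
The \emph{home} of a clause is hub~2 for types 1 and 4, hub~3 for type~2, and hub~1 for type~3.

\subsection{Proof of Lemma~\ref{lem:hard}}

Suppose that each track is given a value in $[L]$, which we denote by the name of the track. A place is \emph{true} if the inequality in its name holds. A place named only as a hub is always true. The values are \emph{good} if no clause has all its places true.

Clauses of types 1, 2 and 3 say, respectively, that
\[
\alpha_z\le\beta_z,\qquad \beta_x+\beta_{\bar x}\le L+1,\qquad \alpha_x+\alpha_{\bar x}\ge L+1 .
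\]
Together, these are equivalent to $\alpha_z=\beta_z$ and $\alpha_{\bar x}=L+1-\alpha_x$ for all $z$ and $x$. Given these equations, a clause of type~4 can have all places true only for $a=\alpha_x$. So the clauses of type~4 say that $\alpha_y\le f(\alpha_x)$ and $\alpha_y\ge f(\alpha_x)$. Thus good values exist if and only if the constraints are satisfiable. We show that good values exist if and only if $(D,k)$ is a yes-instance.

\smallskip\noindent\textbf{From a solution to good values.}
Let $X$ be a solution of size at most $k$. A track and its guard form a subgraph in which the whole guard lies in one strong component. By (J1), $X$ meets this subgraph. These $k$ subgraphs are disjoint, so $X$ has exactly one vertex in each and no vertex elsewhere.

Give a track the value $a$ if $X$ meets its block $a$, and the value 1 if $X$ misses the track. A true place $\pl{\tau\ge b}$ is the upper hub or lies in a block before the deleted vertex, if there is one. So it survives and is reachable from the upper hub in $D-X$. Likewise, a true place $\pl{\tau\le b}$ survives and reaches the lower hub.

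If all places of a clause were true, then the entire clause would lie in the strong component of its home. The context attached to that hub lies there too. By (J1) or its counterpart for the split, this component would contain a member of $\cH$. Hence the values are good.

\smallskip\noindent\textbf{From good values to a solution.}
Let $X$ contain the vertex $g_a$ of each track, where $a$ is its value. We give \emph{levels} to the skeleton vertices of $D-X$. Hub $i$ has level $i$. A track vertex has the level of the upper hub if it precedes the deleted vertex, and the level of the lower hub otherwise. Arcs of the skeleton do not change the level.

In a clause with home $i$, in-legs are attached at levels at most $i$ and out-legs at levels at least $i$. Moreover, a place of this clause has level $i$ exactly when it is true. A guard leads from a lower level to a strictly higher one, and a context stays on one level. Therefore levels never decrease along a walk. So a strong component $K$ of $D-X$ has skeleton vertices of at most one level.

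If $K$ has no skeleton vertex, then it lies in a copy of $\Gamma^*$, $\widetilde\Gamma^*$, $G^*$ or $\widetilde G^*$. In the last two cases it lies in one half, since it is strongly connected. So $K$ is $\cH$-free by (J2) or its counterpart.

Suppose that the skeleton vertices of $K$ have level $i\in\{2,3\}$. An attached digraph that meets $K$ has an in-leg and an out-leg attached at level $i$. So it is the context at hub $i$, or a clause $\Jn(p,p';r)$ with home $i$ for which $r$ is true. As the values are good, $p$ or $p'$ is false and has level less than $i$. Hence $K$ meets this clause only within one half.

Now take any subgraph of $K$ with at most $h$ vertices. By Observation~\ref{obs:local}, each of its weak components lies in the one context $\Gamma^*$, lies in a half, or embeds in $Y^+$ or $Y^-$. So the subgraph embeds in a digraph as in (J2), and $K$ is $\cH$-free. For level~1, the same argument applies with the split and with all directions reversed. Thus $X$ is a solution. \qed

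\section{The dichotomy theorems}

Call a gadget $G$ \emph{critical} for a family if $G^*$ contains a member of the family, but $G^*[e]$ contains none for any single entry $e$.

\begin{observation}\label{obs:halves}
If a family has a critical gadget, then there is a gadget $G$ and a partition of its entries into non-empty sets $I_1,I_2$ such that $G^*$ contains a member, while $G^*[I_1]$ and $G^*[I_2]$ do not.
\end{observation}
\begin{proof}
In the critical gadget, choose a minimal set $I$ of entries from whose in-legs a copy of a member is reachable. Then $|I|\ge2$. Keep only the part reachable from $I$, and divide $I$ arbitrarily into two non-empty sets.
\end{proof}

\subsection{The structure of connected families}

Call a gadget $G$ \emph{small} if $G^*$ has at most $8h^2$ vertices.

\begin{lemma}\label{lem:struct}
Let all members of $\cH$ be connected. Let $\cR$ be the family of rooted digraphs on at most $8h^2$ vertices that contain a member of $\cH$. Then $\cH$ is equivalent to $\cR$, or $Y^+$ is $\cH$-free and $\cH$ has a small critical gadget.
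\end{lemma}
\begin{proof}
Assume that the second alternative fails. Let $K$ be strongly connected and contain a copy $F$ of a member of $\cH$. We must find a member of $\cR$ in $K$.

We grow a strongly connected subgraph $K'$, starting from one vertex of $F$. While $K'$ misses a vertex of $F$, some arc of $F$ has exactly one end in $K'$, because $F$ is connected. If this arc leaves $K'$, extend it by a shortest path in $K$ from its head to $K'$. If it enters $K'$, extend it backwards by a shortest path from $K'$ to its tail. Add the resulting \emph{ear}, whose internal vertices are new. After at most $h-1$ ears, $K'$ contains all vertices of $F$. Finally, add all arcs of $F$.

Mark the vertices of $F$ and the ends of the ears. Each ear has an end in $F$, so fewer than $2h$ vertices are marked. Unmarked vertices have in-degree and out-degree one in $K'$. So the marked vertices cut $K'$ into \emph{threads}: paths or cycles with marked ends and unmarked internal vertices. Threads with internal vertices are parts of ears, and each marked vertex is internal to at most one ear. Hence there are at most $3h$ such threads.

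Call a thread \emph{long} if it has at least $2h$ internal vertices. If no thread is long, then $K'$ has at most $2h+3h\cdot2h\le8h^2$ vertices, and $K'\in\cR$.

Otherwise, delete the internal vertices of all long threads. In each remaining weak component $G$, list an entry for each long thread that ends in $G$, and an exit for each one that starts in $G$. Since $K'$ is strongly connected, $G$ is a gadget. The long threads supply disjoint legs, so $G^*\subseteq K'$. Each thread contributes at most $2h$ internal vertices to $G^*$, so $G$ is small. One of these gadgets, say $G_F$, contains $F$.

Suppose that $Y^+$ is $\cH$-free. Then $G_F$ is not critical, by our assumption. So $G_F^*[e]\in\cR$ for some entry $e$.

Suppose instead that $Y^+$ contains a member of $\cH$, so that $Y^+\in\cR$. If some entry of some gadget reaches two exits, consider an arborescence from the start of its in-leg. The paths to the ends of the two out-legs diverge at a vertex of the gadget, and so they contain $Y^+$.

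In the remaining case, each vertex of each gadget reaches exactly one exit. The two ends of an arc then reach the same exit. Each gadget is connected, so it has only one exit. The total numbers of entries and exits are equal, and each gadget has an entry. Hence each has exactly one entry. So $G_F^*$ is rooted and belongs to $\cR$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}

Consider the following condition, which can be checked by a finite search.
\begin{quote}
$(\ast)$ Both $Y^+$ and $Y^-$ are $\cH$-free, and both $\cH$ and its reverse have a small critical gadget.
\end{quote}

If $(\ast)$ fails, apply Lemma~\ref{lem:struct} to $\cH$ and to its reverse. One of them is equivalent to a family of rooted digraphs on at most $8h^2$ vertices. Theorem~\ref{thm:alg} then gives the claimed running time.

Suppose that $(\ast)$ holds. Since all members are connected, a disjoint union of $\cH$-free digraphs is $\cH$-free. So Observation~\ref{obs:halves} gives a join and a split, both with empty context. By Lemma~\ref{lem:hard}, the problem is W[1]-hard.

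It remains to show that $(\ast)$ rules out an equivalent finite rooted family. By symmetry, it is enough to consider $\cH$ itself. Suppose that such a family exists and that its members have at most $\ell$ vertices, where $\ell\ge h$. Take a critical gadget $G$. Form an assembly whose skeleton is a long directed cycle together with one connecting path on $\ell$ vertices for each leg of $G^*$. Let the connecting paths meet the cycle at distances greater than $\ell$ from each other. This assembly is strongly connected and contains a member of $\cH$. So it contains a member $M$ of the rooted family.

If $M$ meets $G$, then it avoids the cycle. Being rooted, it lies within $G^*[e]$ and the connecting paths of its legs, for some entry $e$. These form a strongly connected assembly together with the cycle. If $M$ misses $G$, then it is a directed path or a fork. So it lies in a strongly connected assembly without gadgets, namely a long cycle with a long ear. By Observation~\ref{obs:local} and $(\ast)$, either assembly is $\cH$-free. As it contains $M$, this contradicts the equivalence. \qed

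\smallskip
For the example in the introduction, $\cH$ consists of the in-star and the out-star with $d+1\ge3$ leaves. Both $Y^+$ and $Y^-$ are $\cH$-free. One vertex with $d+1$ entries and one exit is a small critical gadget, and $\cH$ is its own reverse. So $(\ast)$ holds.

\subsection{Proof of Theorem~\ref{thm:single}}

We turn any digraph into a gadget by choosing one entry in each source strong component and one exit in each sink strong component. Call a vertex \emph{cyclic} if it lies on a directed cycle. The \emph{excess} of a vertex of in-degree $d$ is $\max(0,d-1)$. An embedding of one digraph in another maps cyclic vertices to cyclic vertices, and never lowers the excess of a vertex.

\begin{lemma}\label{lem:excess}
Let $B$ be connected and not rooted.
\begin{enumerate}
\item For every entry $e$, the digraph $B^*[e]$ does not contain $B$.
\item For every digraph $M$, the digraph $M^*$ does not contain the disjoint union of $M$ and $B$.
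\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, let $C$ be the source component containing $e$. Let $R\ne V(B)$ be the set of vertices reachable from $C$ in $B$. Suppose that $\varphi$ embeds $B$ in $Q=B^*[e]$. The cyclic vertices of $Q$ are the cyclic vertices of $B$ that lie in $R$. So $R$ contains all cyclic vertices of $B$, and $\varphi$ permutes them.

If $|C|>1$, then in both $B$ and $Q$, the set $C$ consists of the cyclic vertices that reach all cyclic vertices. Hence $\varphi(C)=C$. If $|C|=1$, then $e$ has excess zero in both digraphs. In either case, the total excess outside $C$ is at least as large in $Q$ as in $B$.

However, leg vertices have excess zero, and no vertex of $R\setminus C$ has larger in-degree in $Q$ than in $B$. Since $B$ is connected, some arc of $B$ enters $R$ from outside. Its head is not in $C$, so it also has an in-neighbour in $R$. Its excess is therefore smaller in $Q$ than in $B$, a contradiction.

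For part~2, note that $M$ and $M^*$ have the same cyclic vertices. In an embedding, the cyclic vertices of $M$ use up all of them. So $B$ is acyclic, and non-cyclic vertices are mapped to non-cyclic vertices. The total excess of the non-cyclic vertices is the same in $M$ and $M^*$, because a non-cyclic entry has in-degree zero in $M$. Hence $B$ has total excess zero. A connected acyclic digraph with in-degrees at most one is rooted, a contradiction.
\end{proof}

The algorithmic part of Theorem~\ref{thm:single} follows from Theorem~\ref{thm:alg}. So assume that both $H$ and its reverse have a weak component that is not rooted. By Lemma~\ref{lem:hard} and symmetry, it suffices to construct a join.

Let $B$ be a weak component of $H$ that is not rooted. It is not a directed path. It is not a fork either: if $H$ is disconnected this is our hypothesis, and otherwise neither $B=H$ nor its reverse is rooted. So $B$ embeds in neither $Y^+$ nor $Y^-$. By Lemma~\ref{lem:excess}(1), the gadget $B$ is critical for $\{B\}$. Observation~\ref{obs:halves} then gives $G,I_1,I_2$ such that $G^*$ contains $B$ and its two halves do not.

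Call a weak component of $H$ \emph{cheap} if it embeds in one of $Y^+$, $Y^-$, $G^*[I_1]$ and $G^*[I_2]$. Then $B$ is not cheap. Let $M$ be the union of the other weak components that are not cheap. Choose $\Gamma$ so that $\Gamma^*$ is the disjoint union of $M^*$ and, for each cheap component, one of these four digraphs that contains it.

Condition (J1) holds by construction. If (J2) failed, then every component of $H$ that is not cheap would be embedded in $M^*$. So $M^*$ would contain the disjoint union of $M$ and $B$, contrary to Lemma~\ref{lem:excess}(2). \qed

\section{Conclusions}\label{sec:concl}

For a finite family of connected digraphs, \HSCC{} has one of three behaviours. It is a hitting set problem solvable in single-exponential time; or it is solvable in time $2^{O(k\log k)}n^{O(1)}$ and is at least as hard as DFVS; or it is W[1]-hard.

For families with disconnected members, Theorems~\ref{thm:alg}, \ref{thm:apps} and~\ref{thm:single} and Lemma~\ref{lem:hard} decide many cases, but the full classification remains open. A concrete case is the single digraph made of two copies of $a\leftarrow b\to c$ and two copies of $a\to b\leftarrow c$. Our algorithm does not apply to it. Neither does our reduction, which needs arbitrarily many forks of both orientations in one strong component. It would also be interesting to know whether a single-exponential algorithm for DFVS would imply one for every rooted family.

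\end{document}
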